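\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[2]{\left\{ #1 \, : \, #2 \right\}}

\title[Stable reducts by induction on dimension]{Stable reducts of archimedean ordered abelian groups by induction on dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alouf, Fornasiero and Kaplan showed that if $(G,+,<)$ is elementarily equivalent to an archimedean ordered abelian group with small quotients, then no stable structure lies strictly between $(G,+)$ and $(G,+,<)$. They deduced this from a theorem on expansions of weakly-minimal 1-based groups that preserve unary definable sets and algebraic closure.

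We give short proofs of both theorems, in full generality, from one induction on dimension. The theorem on 1-based groups needs only the Hrushovski--Pillay description of definable sets, applied to the smaller structure. The theorem on ordered groups needs only quantifier elimination and the stability of abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

Which structures lie between an ordered abelian group and its underlying group? For the integers, Conant found the answer.

\begin{fact}[{\cite[Theorem 1.1]{Con18}}]\label{fact:conant}
Up to interdefinability, the only reducts of $(\Z,+,<)$ that expand $(\Z,+)$ are these two structures.
\end{fact}

Conant's argument is geometric. Alouf and d'Elb\'ee \cite{AdE19} gave a second one, based on the theorem of Conant and Pillay \cite{CP18} that $(\Z,+)$ has no proper stable expansion of finite dp-rank. In a proper elementary extension of $(\Z,+,<)$ there are intermediate structures, obtained by naming an infinite bounded interval \cite[Proposition 6.3]{AdE19}. Alouf, Fornasiero and Kaplan \cite{AFK24} proved that no intermediate structure is stable. The purpose of this paper is to give simpler proofs of their two main theorems.

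An abelian group $G$ has \emph{small quotients} if $G/kG$ is finite for every $k\ge1$. The first theorem is \cite[Theorem 4.1]{AFK24}.

\begin{thm}\label{thm:one}
Let $(G,+)$ be an abelian group with small quotients, let $M$ be a weakly-minimal 1-based expansion of it, and let $N$ be a $0$-expansion of $M$. Assume that:
\begin{enumerate}
\item $N$ is $\omega$-saturated;
\item $M$ and $N$ define the same subsets of $G$;
\item $\acl_M(A)=\acl_N(A)$ for all $A\subseteq G$.
\end{enumerate}
Then $N$ is interdefinable with $M$.
\end{thm}

The second is \cite[Theorem 5.5]{AFK24}.

\begin{thm}\label{thm:two}
Let $N=(G,+,<)$ have the same theory as some archimedean ordered abelian group with small quotients, and let $M$ be an expansion of $(G,+)$ and a reduct of $N$. If either
\begin{enumerate}
\item $M$ is stable, or
\item $M$ and $(G,+)$ define the same subsets of $G$,
\end{enumerate}
then $M$ and $(G,+)$ are interdefinable.
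\end{thm}

The proof of Theorem~\ref{thm:one} in \cite{AFK24} has three stages. First, 1-basedness is transferred from $M$ to $N$ by eliminating imaginaries and comparing forking in the two structures. Next, a structure theorem of Loveys \cite{Lov90} reduces the problem to definable endomorphisms. Finally, a combinatorial lemma shows that $N$ has no new endomorphisms. Theorem~\ref{thm:two} is then deduced in a monster model.

We need none of these stages. Call a subset of $G^{n+1}$ \emph{thin} if it is a finite union of images of $M$-definable partial maps from $G^n$. If $N$ adds no new subsets of $G^n$, then it adds no new subsets of a thin set, because these can be pulled back to $G^n$. So it suffices to show that, away from a thin set, each definable family of subsets of $G$ takes only finitely many values. For Theorem~\ref{thm:one} the main point is that a coset of a definable subgroup $H\le G^{n+1}$ with finite fibers is thin: a suitable multiple $kH$ is parametrized by a subset of $G^n$ and has finite index in $H$. For Theorem~\ref{thm:two} the thin set is read off from a quantifier-free formula. That proof takes place in the given model and does not use Theorem~\ref{thm:one}.

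Several ingredients have precedents. Induction on dimension through fibers is used by Cluckers \cite{Clu03} for expansions of $\Z$-groups, and by Conant \cite{Con18}, who also pulls back subsets of cosets of lower rank. Multiplying by an integer to remove a finite ambiguity, and then using small quotients, is one step in the proof of \cite[Lemma 3.2]{AFK24}. In Section~\ref{sec:ordered} we cut out intervals by reflection as in \cite[Lemma 5.1]{AFK24}, and we recognize them by their endpoints and take their union as in \cite[Claim 5.16]{AdE19} and \cite[Proposition 5.4]{AFK24}. None of these results is assumed below.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and states the classical facts we use. Section~\ref{sec:criterion} contains the induction. Theorem~\ref{thm:one} is proved in Section~\ref{sec:one} and Theorem~\ref{thm:two} in Section~\ref{sec:ordered}; these two sections can be read independently. At the end we recover Fact~\ref{fact:conant} and the answer given in \cite{AFK24} to a question of Conant.

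\section{Preliminaries}\label{sec:prelim}

\subsection{Expansions and reducts}
Definability is with parameters unless we say otherwise. Let $M$ and $N$ be structures on the same set $G$. If every $M$-definable relation is $N$-definable, then $N$ is an \emph{expansion} of $M$ and $M$ is a \emph{reduct} of $N$. If this holds for definability without parameters, then $N$ is a \emph{$0$-expansion} of $M$. Two structures are \emph{interdefinable} if each expands the other. Both theorems are trivial when $G$ is finite, so $G$ is infinite throughout.

For $X\subseteq G^n\times G$ and $a\in G^n$, the \emph{fiber} of $X$ over $a$ is $X_a=\set{b\in G}{(a,b)\in X}$. We allow $n=0$, with $G^0$ a single point. The symbol $\sd$ denotes symmetric difference.

We use $\omega$-saturation in the following form: if $B$ is finite, then every cover of a $B$-definable set by $B$-definable sets has a finite subcover.

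\subsection{Weakly-minimal and 1-based groups}
A structure is \emph{weakly-minimal} if its theory is stable of $U$-rank $1$. Weak minimality and 1-basedness enter only through the next two facts.

\begin{fact}\label{fact:wm}
In a weakly-minimal expansion of a group $G$, each definable subgroup of $G$ is finite or has finite index.
\end{fact}

Indeed, otherwise its cosets form an infinite, uniformly definable family of pairwise disjoint infinite sets. This gives a non-algebraic formula in one variable that divides, contradicting $U$-rank $1$.

\begin{fact}[Hrushovski--Pillay {\cite[Theorem 4.1]{HP87}}]\label{fact:HP}
In a stable 1-based expansion of an abelian group $G$, each definable subset of $G^n$ is a finite Boolean combination of cosets of definable subgroups of $G^n$.
\end{fact}

We also use that every abelian group is stable in the language of groups; see \cite[Chapter 3]{Pre88}.

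\subsection{Archimedean ordered abelian groups}
In this subsection $N=(G,+,<)$ is elementarily equivalent to an archimedean ordered abelian group. We call $G$ \emph{discrete} if it has a least positive element, and \emph{dense} otherwise. In the discrete case we denote this element by $1$ and identify $\Z$ with the subgroup it generates.

\begin{fact}[Presburger; Weispfenning \cite{Wei81}]\label{fact:QE}
The theory of $N$ eliminates quantifiers in the language consisting of $+,-,0,<$, the congruences $x-y\in mG$ for $m\geq2$, and, if $G$ is discrete, the constant $1$.
\end{fact}

\begin{obs}\label{obs:arch}
\leavevmode
\begin{enumerate}
\item If $J\subseteq G$ is infinite and convex and $n\ge1$, then there are $c\in J$ and $\eps>0$ with $c+n\eps\in J$.
\item If $Y\subseteq G$ is nonempty, $N$-definable and bounded below, and $\eps>0$, then there is $b\in Y$ such that $b-\eps<y$ for all $y\in Y$.
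\end{enumerate}
\end{obs}

\begin{proof}
For (1), take $c=c_0<\dots<c_n$ in $J$ and let $\eps$ be the least difference $c_{i+1}-c_i$. Statement (2) is first-order for each formula defining $Y$, so we may assume that $G$ is archimedean. If it failed, we could descend in $Y$ forever by steps of at least $\eps$, and $Y$ would be unbounded below.
\end{proof}

\section{Preserving definable sets}\label{sec:criterion}

\begin{defn}
Let $M$ be a structure on $G$. A set $E\subseteq G^{n+1}$ is \emph{thin in $M$} if it is a finite union of images of $M$-definable maps $f\colon D_f\to G^{n+1}$ with $D_f\subseteq G^n$.
\end{defn}

Thin sets are $M$-definable. They are closed under finite unions and under images by $M$-definable maps $G^{n+1}\to G^{n+1}$. The graph of an $M$-definable partial function from $G^n$ to $G$ is thin.

\begin{lem}\label{lem:criterion}
Let $N$ be an expansion of $M$. Suppose that for every $n\geq 0$ and every $N$-definable $X\subseteq G^n\times G$ there are a set $E\subseteq G^{n+1}$, thin in $M$, and a finite family $\cP$ of $M$-definable subsets of $G$ such that
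\begin{equation}\label{eq:crit}
\text{for every $a\in G^n$ there is $P\in\cP$ with } X_a\sd P\subseteq E_a. \tag{$\dagger$}
\end{equation}
Then $M$ and $N$ are interdefinable.
\end{lem}

\begin{proof}
We show by induction on $n$ that $N$-definable subsets of $G^n$ are $M$-definable. The case $n=0$ is trivial. Let $X\subseteq G^n\times G$ be $N$-definable, take $E$ and $\cP$ as above, and let $f_1,\dots,f_r$ witness that $E$ is thin. The sets $f_i^{-1}(X)$ and $A_P=\set{a}{X_a\sd P\subseteq E_a}$, for $P\in\cP$, are $N$-definable subsets of $G^n$. By induction they are $M$-definable, and hence so are
\[
X\cap E=\bigcup_{i=1}^r f_i\bigl(f_i^{-1}(X)\bigr)
\qquad\text{and}\qquad
X\setminus E=\bigcup_{P\in\cP}(A_P\times P)\setminus E. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

In this section $M$ is a weakly-minimal 1-based expansion of an abelian group $(G,+)$ with small quotients, and thin means thin in $M$. For a subgroup $H\le G^n\times G$, the fiber $H_0$ is a subgroup of $G$, and each nonempty fiber of a coset of $H$ is a coset of $H_0$. We write $\pi$ for the projection that forgets the last coordinate.

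\begin{lem}\label{lem:coset}
If $H\le G^n\times G$ is an $M$-definable subgroup and $H_0$ is finite, then every coset of $H$ is thin.
\end{lem}

\begin{proof}
First note that every definable subgroup $L\le G^d$ has small quotients. For $d=1$, either $L$ is finite, or it has finite index by Fact~\ref{fact:wm}, and then $[L:kL]\le[G:kG][kG:kL]\le[G:kG][G:L]$. For $d>1$ use induction and the inequality $[L:kL]\le[L_0:kL_0]\,[\pi L:k\pi L]$.

Now let $k=|H_0|$. If $(x,y)$ and $(x,y')$ lie in $H$, then $ky=ky'$. So
\[
f(x)=(kx,ky),\qquad\text{where }(x,y)\in H,
\]
is a well-defined $M$-definable map on $\pi H\subseteq G^n$. Its image is $kH$, which is therefore thin. As $[H:kH]$ is finite, each coset of $H$ is a finite union of translates of $kH$.
\end{proof}

\begin{lem}\label{lem:fibers}
Let $Y\subseteq G^n\times G$ be $M$-definable.
\begin{enumerate}
\item There are $\ell<\omega$ and a finite family $\cP$ of $M$-definable subsets of $G$ such that each fiber of $Y$ differs from a member of $\cP$ in at most $\ell$ points.
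\item If all fibers of $Y$ are finite, then $Y$ is contained in a thin set.
\end{enumerate}
\end{lem}

\begin{proof}
By Fact~\ref{fact:HP}, $Y$ is a Boolean combination of cosets $C^1,\dots,C^r$ of definable subgroups $H^1,\dots,H^r$. Let $E$ be the union of those $C^i$ for which $H^i_0$ is finite. Its fibers have bounded size, and it is thin by Lemma~\ref{lem:coset}. Let $K$ be the intersection of those $H^i_0$ that are infinite, with $K=G$ if there are none. By Fact~\ref{fact:wm}, $K$ has finite index in $G$.

For each $a$, the fiber $Y_a$ agrees outside $E_a$ with a union of cosets of $K$. There are only finitely many such unions, which gives (1). If $Y_a$ is finite, the union must be empty because $K$ is infinite, so $Y_a\subseteq E_a$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We verify the hypothesis of Lemma~\ref{lem:criterion}. Let $X\subseteq G^n\times G$ be $N$-definable. By assumption (2), each $X_a$ is a fiber of some set $Y$ that is $\emptyset$-definable in $M$, and hence in $N$. For a fixed $Y$, the condition ``$X_a$ is a fiber of $Y$'' on $a$ is definable in $N$ over the parameters of $X$. By $\omega$-saturation, finitely many sets $Y$ suffice. Lemma~\ref{lem:fibers}(1) now gives $\ell<\omega$ and a finite family $\cP$ of $M$-definable sets such that for every $a$ there is $P\in\cP$ with $|X_a\sd P|\le\ell$. Put
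\[
F=\set{(a,b)}{\text{for some $P\in\cP$, }\ |X_a\sd P|\le\ell\ \text{ and }\ b\in X_a\sd P}.
\]
Then $F$ has finite fibers and is definable in $N$ over some finite set $B$.

If $(a,b)\in F$, then $b\in\acl_N(Ba)=\acl_M(Ba)$. So for some $d<\omega$ the pair $(a,b)$ satisfies a formula $\varphi(x,y)\wedge\exists^{\le d}z\,\varphi(x,z)$ of $M$ over $B$, and this formula defines a set with finite fibers. These sets are also $B$-definable in $N$, so finitely many of them cover $F$, again by $\omega$-saturation. By Lemma~\ref{lem:fibers}(2), $F$ is contained in a thin set $E$. Then $E$ and $\cP$ satisfy \eqref{eq:crit}.
\end{proof}

\section{Elementary extensions of archimedean ordered abelian groups}\label{sec:ordered}

Let $N=(G,+,<)$ and $M$ be as in the first sentence of Theorem~\ref{thm:two}. The group $G$ has small quotients, since each finite index $[G:kG]$ is determined by the theory. We show that either hypothesis of the theorem implies the following condition, and that this condition implies the conclusion.
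\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{If an $M$-definable subset of $G$ is a finite union of convex sets, then it is finite or cofinite.}\tag{$*$}
\end{equation}

\begin{lem}\label{lem:unstable}
Let $Y\subseteq G$ be an $N$-definable finite union of convex sets that is neither finite nor cofinite. Then $(G,+,Y)$ is unstable.
\end{lem}

\begin{proof}
Partition $G$ into finitely many convex sets, each contained in $Y$ or disjoint from it. Replacing $Y$ by its complement if necessary, we may assume that the lowest infinite piece is disjoint from $Y$. Let $J$ be the lowest infinite piece contained in $Y$, and delete the finitely many points of $Y$ below $J$. Now $Y$ is bounded below and the infinite convex set $J$ is an initial segment of $Y$.

Fix $n\geq1$. By Observation~\ref{obs:arch}, choose $c$ and $\eps>0$ with $c,c+n\eps\in J$, and then $b\in Y$ with $b-\eps$ below all of $Y$. We have $b+i\eps\notin Y$ for $i<0$. For $0\le i<n$ we have $b\le b+i\eps<c+n\eps$, so $b+i\eps\in J$. Hence, for $0\le i,j<n$,
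\[
(b+i\eps)-j\eps\in Y\iff j\le i.
\]
So the formula $x-y\in Y$ has the order property.
\end{proof}

\begin{lem}\label{lem:uniform}
Assume \eqref{eq:star}. Let $Y\subseteq G^n\times G$ be $M$-definable, and suppose that each fiber is a union of at most $r$ convex sets. Then the finite fibers of $Y$ have bounded size.
\end{lem}

\begin{proof}
If $G$ is dense, then $r$ is a bound. Suppose that $G$ is discrete and that there is no bound. Each finite fiber consists of at most $r$ maximal intervals, which we list in increasing order. Let $i$ be least such that the $i$-th intervals of the finite fibers have unbounded size, and let $p\geq1$ bound the total size of the earlier intervals. Consider the sets
\[
Z=(Y'-u)\cap(v-Y'),\qquad\text{where } Y'=Y_a\setminus\{d_1,\dots,d_p\},
\]
as $a$ ranges over $G^n$ and $d_1,\dots,d_p,u,v$ range over $G$. They form a uniformly $M$-definable family. It contains $[0,q]$ for every $q\in\N$: choose a finite fiber whose $i$-th interval has more than $q$ elements, delete the earlier intervals, and take $u=\min Y'$ and $v=u+q$.

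By \eqref{eq:star}, each $Z$ is finite or cofinite. So the members of the family with
\[
Z\cap(-Z)=\{0\}\qquad\text{and}\qquad Z\setminus(Z+1)=\{0\}
\]
are exactly the intervals $[0,q]$ with $q\in\N$. Indeed, the first condition forces $Z$ to be finite, and the second then says that $Z$ is a single interval starting at $0$. The union of these members is $M$-definable and equals $\N$. This contradicts \eqref{eq:star}.
\end{proof}

\begin{thm}\label{thm:star}
If \eqref{eq:star} holds, then $M$ and $(G,+)$ are interdefinable.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:criterion} to $(G,+)$ and its expansion $M$, so thin now means thin in $(G,+)$. Let $X\subseteq G^n\times G$ be $M$-definable. By Fact~\ref{fact:QE} it is defined in $N$ by a quantifier-free formula with parameters. Let $m\geq1$ be a common multiple of the moduli in this formula. Fix $g\in G$ and put
\[
Y=\set{(x,y)}{(x,my+g)\in X}.
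\]
After this substitution the congruences no longer depend on $y$. So $Y$ is a Boolean combination of conditions on $x$ alone and conditions
\[
ky<t_i(x),\qquad ky=t_i(x)\qquad(1\le i\le r),
\]
where $k\ge1$ and each $t_i$ is a $\Z$-linear form plus a constant from $G$. In particular $Y_a$ and $G\setminus Y_a$ are unions of at most $2r+1$ convex sets. By \eqref{eq:star} one of the two is finite; call it $S_a$. By Lemma~\ref{lem:uniform}, applied to $Y$ and to its complement, there is $\ell\geq1$ with $|S_a|\le\ell$ for all $a$.

Let $\Delta=\{0\}$ if $G$ is dense, and $\Delta=\{-k\ell,\dots,k\ell\}$ if $G$ is discrete. We claim that each $b\in S_a$ satisfies $kb-t_i(a)\in\Delta$ for some $i$. If not, there is $\eps>0$ with $k\ell\eps<|kb-t_i(a)|$ for all $i$: take $\eps=1$ in the discrete case, and use Observation~\ref{obs:arch}(1) in the dense case. Then $b,b+\eps,\dots,b+\ell\eps$ satisfy the same conditions $ky<t_i(a)$ and $ky=t_i(a)$. So they all lie in $S_a$, which is impossible.

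As $G$ is torsion-free, each of the finitely many equations $ky=t_i(x)+\delta$, with $\delta\in\Delta$, defines the graph of a partial function of $x$. The union of these graphs is thin, and so is its image $E^g$ under $(x,y)\mapsto(x,my+g)$. By the claim, for every $a$, the set $(mG+g)\setminus E^g_a$ is contained in $X_a$ or disjoint from $X_a$.

Finally, let $E$ be the union of the sets $E^g$ as $g$ runs over representatives of the finite group $G/mG$, and let $\cP$ consist of all unions of cosets of $mG$. Then \eqref{eq:crit} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Every $M$-definable $Y\subseteq G$ is definable in a stable expansion of $(G,+)$, namely $M$ in case (1) and $(G,+)$ itself in case (2). So Lemma~\ref{lem:unstable} gives \eqref{eq:star}, and Theorem~\ref{thm:star} applies.
\end{proof}

Conversely, the conclusion of Theorem~\ref{thm:two} implies both (1) and (2), so these hypotheses are equivalent. We finish by recovering \cite[Corollary 5.7]{AFK24}, which answers \cite[Question 1.5]{Con18} for the groups considered here. For $G=\Z$ it is Fact~\ref{fact:conant}.

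\begin{cor}
If $M$ is not interdefinable with $(G,+)$, then $M$ defines an infinite interval $(0,e)$, with $e\in G\cup\{\infty\}$, together with the order on it.
\end{cor}

\begin{proof}
It is enough to define such an interval $I$, since for $x,y\in I$ we have $x<y$ if and only if $y-x\in I$. By Theorem~\ref{thm:star}, \eqref{eq:star} fails. As in the proof of Lemma~\ref{lem:unstable}, $M$ defines a set $Y$ that is bounded below and has an infinite convex initial segment $J$.

If $G$ is discrete, then $Y$ has a minimum $u$ by Observation~\ref{obs:arch}(2). Either $Y=[u,\infty)$, or there is a least element $v+1>u$ outside $Y$. In the latter case $Y\cap(u+v-Y)=[u,v]\supseteq J$. In both cases a translation finishes the proof.

If $G$ is dense, choose $c,c+3\eps\in J$ with $\eps>0$, and $b\in Y$ with $b-\eps$ below all of $Y$. Put $Z=Y\cap(2b+\eps-Y)$. Each $z\in Z$ satisfies $z<b+2\eps<c+3\eps$, so $Z\subseteq J$. By symmetry $Z=J\cap(2b+\eps-J)$. Thus $Z$ is convex and bounded, and it contains $b$ and $b+\eps$. Let $W=Z\cap(Z+\eps)$, which is nonempty. We claim that $\set{t}{W-t\subseteq Z}=[0,\eps]$. Convexity gives the inclusion $\supseteq$. It also shows that if $W-t\subseteq Z$, then $W$ is closed under adding $-t$ when $t<0$, and under subtracting $t-\eps$ when $t>\eps$. These contradict Observation~\ref{obs:arch}(2) for $-W$ and $W$ respectively. So $M$ defines $(0,\eps)$.
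\end{proof}

\end{document}
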